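\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eS}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\reach}{reach}

\title[The regularity conjecture for self-similar sets]{Local reach and a counterexample to the regularity conjecture for self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fractal curvatures of a self-similar set in $\R^d$ are defined under a regularity condition on almost all of its parallel sets. This condition holds for $d\leq 3$ and has been conjectured to hold in every dimension. We disprove the conjecture. For each $d\geq 20$ we construct a strongly separated self-similar set, generated by rational similarities, for which \emph{every} sufficiently small radius is a critical value of the distance function. The corresponding parallel sets have first homology of infinite rank, and their closed complements have reach zero. We also show that the basic contents and support contents of Radunovi\'c and Winter, unlike fractal curvatures, exist (after averaging in the lattice case) for all self-similar sets satisfying the open set condition.
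\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

In this paper we use the local reach of normal pairs to decide whether the parallel sets of a self-similar set are almost always regular. We will see that in high dimensions they need not be regular at any small radius.

Fractal curvatures of a compact set $F\subset\R^d$ are rescaled limits, as $t\searrow0$, of the total curvatures of the parallel sets $F_t$. Winter \cite{Wi08} introduced them for self-similar sets with polyconvex parallel sets. Z\"ahle \cite{Za} removed polyconvexity by working with the closed complement $\widetilde{F_t}$ of $F_t$, which carries Federer's curvature measures whenever it has positive reach. This approach, continued in \cite{WZ,BZ} and presented in \cite[Ch.~10]{RZ}, depends on a \emph{regularity condition}. Its formulations vary slightly, and each of them implies that
\begin{equation}\label{eq:RC}
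\reach(\widetilde{F_t})>0\quad\text{for Lebesgue almost all }t>0.
\end{equation}

By results of Fu \cite{Fu}, condition \eqref{eq:RC} holds if the critical values of the distance function of $F$ form a null set, and this is so for every compact set when $d\leq3$. In $\R^4$, Ferry \cite{Fer} found a compact set whose critical values fill an interval. His set is not self-similar, and it has been conjectured that \emph{every self-similar set with the open set condition satisfies the regularity condition}; see \cite{Wi11}. The closest earlier work known to us is that of Pokorn\'y \cite{Po}, who confirmed the condition when the convex hull of $F$ is a polytope and showed that in general there may be uncountably many critical values. For $d\geq4$, regularity has remained a standing assumption of the theory.

Radunovi\'c and Winter \cite{RW} recently proposed functionals that avoid this assumption. Their idea is to work on the normal bundle $N(F)$ of the set itself and to retain, at resolution $t$, only the part
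\[
N_{>t}(F)=\{(x,n)\in N(F):\delta(F,x,n)>t\}
\]
on which the local reach $\delta$ exceeds $t$. They do not address the conjecture. Local reach also appears in our counterexample. For a strongly separated self-similar set, the local reach of $(x,n)$ can be read off from the address of $x$, see Proposition~\ref{prop:reach}. The conjecture thereby leads to a question about sequences of letters: can the foot points in $N_{>t}(F)$ with one fixed normal $n$ take a whole interval of heights $\langle x,n\rangle$?

We show that they can. Our main result, Theorem~\ref{thm:main}, provides for each $d\geq20$ a strongly separated self-similar set $F\subset\R^d$ and a number $t_0>0$ such that
\[
\reach(\widetilde{F_t})=0\quad\text{and}\quad \operatorname{rank}H_1(F_t;\Z)=\infty\qquad\text{for all }t\in(0,t_0].
\]
Thus the conjecture is false. The set may be chosen lattice or nonlattice. The dimensions $4\leq d\leq19$ remain undecided.

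The new ingredient is a way of producing an interval of heights from finitely many similarities. We place $F$ in a round cone, so that rotations about the axis move the normal without changing the height. The spectral gap of Lubotzky, Phillips and Sarnak \cite{LPS1,LPS2} lets us steer the normal with exponential precision. One further map then lowers the height by an exponentially small amount that we can prescribe. The final step, placing a set opposite its mirror image, follows Ferry \cite{Fer}, whose construction in turn goes back to Whitney \cite{Wh}.

The functionals of \cite{RW} are not affected by such examples. In Theorem~\ref{thm:contents} we combine the variation bound of \cite{RW} with the renewal method of Lalley \cite{La} and Gatzouras \cite{Ga}. We obtain that basic contents and support contents exist, at least on average, for all self-similar sets with the open set condition.

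\medskip
{\bf Outline.} Section~\ref{sec:pre} fixes notation and states the results we rely on. In Section~\ref{sec:reach} we estimate the local reach of self-similar sets and formulate Theorem~\ref{thm:main}, which is proved in Section~\ref{sec:proof}. Basic contents and support contents are treated in Section~\ref{sec:contents}. Section~\ref{sec:outlook} lists two remaining questions.

\section{Preliminaries}\label{sec:pre}

Let $d\geq2$ and let $A\subset\R^d$ be nonempty and compact. For $t>0$ put
\[
A_t:=\{x:\dist(x,A)\leq t\},\qquad \widetilde{A_t}:=\overline{\R^d\setminus A_t}.
\]
The \emph{local reach} $\delta(A,x,n)$ at $x\in A$ in the direction $n\in\eS^{d-1}$ is the supremum of all $\rho\geq0$ such that $x$ is the unique point of $A$ nearest to $x+\rho n$. Expanding $|a-x-\rho n|^2$ gives
\begin{equation}\label{eq:delta}
\delta(A,x,n)=\inf\Big\{\frac{|a-x|^2}{2\langle a-x,n\rangle}:a\in A,\ \langle a-x,n\rangle>0\Big\}.
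\end{equation}
The \emph{normal bundle} $N(A)$ consists of the pairs with $\delta(A,x,n)>0$, and $N_{>t}(A)$ of those with $\delta(A,x,n)>t$.

A point $b\notin A$ is \emph{critical} if it lies in the convex hull of its nearest points in $A$. In that case $\dist(b,A)$ is a \emph{critical value}. The \emph{reach} of a closed set $X$ is the supremum of all $\rho$ such that every point at distance less than $\rho$ from $X$ has a unique nearest point in $X$. If $0<\dist(x,X)<\reach(X)$, then $\dist(\cdot,X)$ is differentiable at $x$ with a gradient of length one \cite[Thm.~4.8]{Fed}.

Let $\mu_0(A;\cdot),\dots,\mu_{d-1}(A;\cdot)$ be the support measures of Hug, Last and Weil \cite{HLW}. They live on $N(A)$ and are covariant under isometries, and $\mu_i$ is homogeneous of degree $i$. They are also local: if two sets agree in an open set $U$, their support measures agree on $U\times\eS^{d-1}$. The \emph{basic functions} of \cite{RW} are
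\[
\beta_i(A;t):=\mu_i(A;N_{>t}(A)),\qquad t>0.
\]
Each is a difference of two finite nonincreasing functions. The following facts are used in Section~\ref{sec:contents}.

\begin{theorem}[{\cite[Props.~4.4(ii) and 5.1]{RW}}]\label{thm:RW}
There are constants $C$ and $c_{i,j}$, depending only on the dimension and the indices, such that for all nonempty compact $A\subset\R^d$ and $0\leq i\leq d-1$,
\begin{align}
|\mu_i|(A;N_{>t}(A))&\leq Ct^i &&\text{if }\diam A\leq4t,\label{eq:var}\\
\mu_i(A_t;N(A_t))&=\sum_{j=0}^ic_{i,j}\,t^{i-j}\beta_j(A;t)&&\text{for all }t>0.\label{eq:steiner}
\end{align}
\end{theorem}

Let $(S_j)_{j\in J}$ be a finite family of at least two contracting similarities with ratios $r_j$, and let $F=\bigcup_jS_jF$ be its attractor. For a word $w=w_1\dots w_k$ we write $S_w=S_{w_1}\circ\dots\circ S_{w_k}$, $r_w=r_{w_1}\cdots r_{w_k}$ and $F_w=S_wF$. A sequence $\omega\in J^{\mathbb N}$ with initial words $\omega|k$ is an \emph{address} of the point in $\bigcap_kF_{\omega|k}$.

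The \emph{open set condition} (OSC) asks for a nonempty open set $O$ such that the sets $S_jO$ are disjoint subsets of $O$. The family is \emph{strongly separated} if the sets $F_j$ are disjoint. Strong separation implies OSC, and it makes addresses unique. The family is \emph{lattice} if the numbers $\log r_j$ generate a discrete group.

Finally, let $\nu$ be the uniform probability measure on $\eS^2$.

\begin{theorem}[\cite{LPS1,LPS2}]\label{thm:LPS}
For every prime $q\equiv1\pmod4$ there is a set $\cR\subset SO(3)$ of $q+1$ rational matrices, closed under inversion, such that the operator
\[
Tf(u):=\frac1{q+1}\sum_{R\in\cR}f(Ru)
\]
has norm at most $\lambda:=2\sqrt q/(q+1)$ on the functions of mean zero in $L^2(\nu)$.
\end{theorem}

\section{Local reach and regularity of self-similar sets}\label{sec:reach}

We first express the local reach of a self-similar set in terms of addresses.

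\begin{definition}[Deficits]
Let $x\in F$ have the address $\omega$ and let $n\in\eS^{d-1}$. The \emph{$k$-th deficit} of $(x,n)$ along $\omega$ is
\[
h_k:=\max_{a\in F_{\omega|k}}\langle a-x,n\rangle,\qquad k\geq0.
\]
\end{definition}

Deficits are nonnegative and always of order at most $r_{\omega|k}$. Positive local reach requires them to be of order at most $r_{\omega|k}^2$.

\begin{proposition}[Local reach and deficits]\label{prop:reach}
With the convention $c/0=\infty$,
\[
\delta(F,x,n)\leq\inf_{k\geq0}\frac{(r_{\omega|k}\diam F)^2}{2h_k}.
\]
If $\kappa>0$ and $\dist(F_{\omega_k},F_j)\geq\kappa$ for all $k\geq1$ and all $j\neq\omega_k$, then
\[
\delta(F,x,n)\geq\inf_{k\geq0}\frac{(\kappa\, r_{\omega|k})^2}{2h_k}.
\]
\end{proposition}

\begin{proof}
For the upper bound, insert in \eqref{eq:delta} a point at which $h_k$ is attained. For the lower bound, let $a\in F\setminus\{x\}$ and suppose that an address of $a$ first differs from $\omega$ at position $k+1$. Then $a\in F_{\omega|k}$, so that $\langle a-x,n\rangle\leq h_k$, while $|a-x|\geq\kappa\,r_{\omega|k}$. Now apply \eqref{eq:delta}.
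\end{proof}

The deficits therefore need not vanish, and this leaves some room to vary the height of $x$ while keeping the local reach bounded below. Our main result exploits that room.

\begin{theorem}[Failure of regularity]\label{thm:main}
For every $d\geq20$ there are a strongly separated self-similar set $F\subset\R^d$ and a number $t_0>0$ such that, for every $t\in(0,t_0]$,
\begin{enumerate}
\item[(a)] $t$ is a critical value of the distance function of $F$;
\item[(b)] the singular homology group $H_1(F_t;\Z)$ has infinite rank;
\item[(c)] $\reach(\widetilde{F_t})=0$.
\end{enumerate}
The generating similarities have rational coefficients. They can be chosen to have equal ratios, or to form a nonlattice family.
\end{theorem}

\begin{remark}
Assertion (c) contradicts \eqref{eq:RC}. Assertion (b) also rules out the additive definition of curvature measures used in \cite{Wi08}. Indeed, consider a finite union of compact sets of positive reach, all of whose intersections have positive reach. Such a union is a Euclidean neighborhood retract, so its homology is finitely generated. In particular, $F_t$ is not polyconvex for any $t\leq t_0$.
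\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The proof has four steps. We define the similarities and compute heights along addresses in Lemma~\ref{lem:system}. Lemma~\ref{lem:steer} shows that the normal can be steered with exponential precision. Proposition~\ref{prop:heights} uses this to realize an interval of heights by pairs of uniformly positive local reach. Finally, in Lemma~\ref{lem:section} we examine the parallel sets in the mirror plane between two pieces of $F$, from which the theorem follows.

Let $m:=d-4\geq16$, and write points of $\R^d$ as $x=(y,z,p)\in\R^3\times\R\times\R^m$. By the prime number theorem for arithmetic progressions, we can fix an integer $M\geq2^{37}$ and a prime $q\equiv1\pmod 4$ with $M^m/2\leq q\leq M^m-4$. Put $r:=1/(2M)$, and take $\cR$ and $\lambda$ from Theorem~\ref{thm:LPS}. Since $r\leq2^{-38}$,
\begin{equation}\label{eq:lambda}
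\lambda^2\leq4/q\leq8M^{-16}=2^{19}r^{16}\leq r^{31/2}.
\end{equation}
Choose $q+4$ distinct points $p_R$ $(R\in\cR)$, $p_*$, $p_0$, $p_+$ in the grid $2r\{0,\dots,M-1\}^m$. The cubes $p_j+[0,r]^m$ lie in $[0,1]^m$ and have mutual distances at least $r$.

Let $e:=(1,0,0)\in\eS^2$. For $u\in\eS^2$ define
\[
\ell_u(x):=-z-\langle y,u\rangle,\qquad \varphi(u):=1-\langle e,u\rangle=\tfrac12|u-e|^2.
\]
With the unit vector $n:=(e,1,0)/\sqrt2$ we have $\ell_e=-\sqrt2\,\langle\cdot,n\rangle$. The orthogonal reflection in the hyperplane $P:=\{\ell_e=1\}$ is
\[
\sigma(x)=x+(\ell_e(x)-1)(e,1,0).
\]
It does not change the coordinate $p$. Put $\tau:=r^{262}$, let $r_0\in\{r,\,1/(2M+1)\}$, and consider the similarities
\begin{align*}
S_R(y,z,p)&:=(rRy,\ rz,\ rp+p_R),\qquad R\in\cR,\\
S_*(y,z,p)&:=(ry+e,\ rz-1,\ rp+p_*),\\
S_0(y,z,p)&:=(r_0y,\ r_0z,\ r_0p+p_0),\\
S_+(y,z,p)&:=(ry,\ rz-1-\tau,\ rp+p_+),\\
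S_-&:=\sigma\circ S_+.
\end{align*}
All coefficients are rational. The ratios are equal if $r_0=r$. Otherwise the family is nonlattice, because $2M$ and $2M+1$ are coprime. Let $F$ be the attractor and let $a_0=(0,0,p_0/(1-r_0))\in F$ be the fixed point of $S_0$.

We call a sequence $\omega$ \emph{admissible} if all of its letters belong to $\cR\cup\{*\}$. For such a sequence put $u_0:=e$ and
\[
u_k:=\begin{cases}R^{-1}u_{k-1}&\text{if }\omega_k=R\in\cR,\\ u_{k-1}&\text{if }\omega_k=*,\end{cases}
\qquad
\Lambda_k:=\sum_{\substack{0\leq j<k\\ \omega_{j+1}=*}}r^j\varphi(u_j).
\]

\begin{lemma}\label{lem:system}
\begin{enumerate}
\item[(i)] If $i\neq j$ and $\{i,j\}\neq\{+,-\}$, then the $p$-coordinates of a point of $F_i$ and a point of $F_j$ have distance at least $r$. Moreover,
\[
F_+\subset\{\ell_e\geq1+\tau\},\qquad F_-\subset\{\ell_e\leq1-\tau\}.
\]
In particular, the family is strongly separated.
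\item[(ii)] If $\omega$ is admissible, then the minimum of $\ell_e$ on $F_{\omega|k}$ equals $\Lambda_k$, and it is attained at $S_{\omega|k}(a_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q:=\{(y,z,p):|y|\leq-z\leq2,\ p\in[0,1]^m\}$. The maps $S_R$ and $S_0$ clearly send $Q$ into itself. So does $S_*$, since $|ry+e|\leq1-rz\leq2$ on $Q$. The $(y,z)$-components of all points of $S_+Q$ lie within distance $3r+\tau<1/2$ of $(0,-1)$. The same holds for $S_-Q$, because $\sigma$ fixes the points $(0,-1,p)$. Hence $S_\pm Q\subset Q$, and therefore $F\subset Q$.

It follows that $\ell_u\geq0$ on $F$ for every $u\in\eS^2$, with equality at $a_0$. Also, the $p$-coordinates of $F_j$ lie in the cube attached to $j$, where $+$ and $-$ share one cube. Direct computation gives
\begin{equation}\label{eq:ell}
\ell_u\circ S_R=r\,\ell_{R^{-1}u},\qquad \ell_u\circ S_*=r\,\ell_u+\varphi(u),\qquad \ell_e\circ S_+=r\,\ell_e+1+\tau .
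\end{equation}
The last identity and $\ell_e\circ\sigma=2-\ell_e$ complete the proof of (i). By induction, the first two identities give $\ell_e\circ S_{\omega|k}=r^k\ell_{u_k}+\Lambda_k$, which implies (ii).
\end{proof}

Thus the letters of $\cR$ rotate the vector $u_k$ at no cost in height, while the letter $*$ costs an amount that is small when $u_k$ is close to $e$. The next lemma lets us prescribe this cost.

\begin{lemma}[Steering]\label{lem:steer}
Let $0<\eta\leq\xi\leq1$ and let $g\geq 1$ be an integer with $\eta^3/\xi>864\,\lambda^{2g}$. Then for every $u\in\eS^2$ there is a product $W$ of $g$ elements of $\cR$ such that
\[
\xi-\eta<\varphi(Wu)<\xi.
\]
\end{lemma}

\begin{proof}
Put $\rho:=\eta/(6\sqrt\xi)$, so that $\rho\leq\sqrt\xi/6$, and consider the sets
\[
U:=\{v\in\eS^2:|v-u|\leq\rho\},\qquad B:=\{v\in\eS^2:\xi-\tfrac23\eta\leq\varphi(v)\leq\xi-\tfrac13\eta\}.
\]
Under $\nu$, each coordinate is uniformly distributed on $[-1,1]$. Hence $\nu(U)=\rho^2/4$ and $\nu(B)=\eta/6$, so that $\nu(U)\nu(B)=\eta^3/(864\,\xi)>\lambda^{2g}$. By Theorem~\ref{thm:LPS},
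\[
\langle T^g\mathbf 1_B,\mathbf 1_U\rangle\geq\nu(U)\nu(B)-\lambda^g\sqrt{\nu(U)\nu(B)}>0 .
\]
Consequently $Wv\in B$ for some $v\in U$ and some product $W$ of $g$ elements of $\cR$. Since $|Wu-Wv|\leq\rho$ and $|Wv-e|\leq\sqrt{2\xi}$, we obtain
\[
|\varphi(Wu)-\varphi(Wv)|\leq\rho\sqrt{2\xi}+\tfrac12\rho^2\leq\big(\sqrt2+\tfrac1{12}\big)\rho\sqrt\xi\leq\tfrac14\eta,
\]
and the assertion follows.
\end{proof}

We now come to the central step.

\begin{proposition}[An interval of heights]\label{prop:heights}
For every $s\in(0,r^{260}]$ there is an admissible sequence $\omega$ with
\begin{equation}\label{eq:deficit}
0<s-\Lambda_k\leq r^{2k}\qquad\text{for all }k\geq0.
\end{equation}
The point $a\in F$ with address $\omega$ satisfies $\ell_e(a)=s$ and $\delta(F,a,n)\geq r^2/\sqrt2$.
\end{proposition}

\begin{proof}
Let $j_0:=-1$, $j_1:=130$ and $j_{i+1}:=\lfloor3j_i/2\rfloor$ for $i\geq1$. We choose $\omega$ in stages. Before stage $i\geq 1$, the first $j_{i-1}+1$ letters have been chosen in such a way that
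\begin{equation}\label{eq:ind}
0<s_i\leq r^{2j_i},\qquad\text{where }s_i:=s-\Lambda_{j_{i-1}+1}.
\end{equation}
For $i=1$ this is the assumption on $s$. Put
\[
g:=j_i-j_{i-1}-1,\qquad \xi:=r^{-j_i}s_i\leq r^{j_i},\qquad \eta:=r^{2j_{i+1}-j_i}.
\]
In stage $i$ we append $g+1$ letters.

If $\xi\leq\eta$, we append arbitrary letters from $\cR$. Then $s_{i+1}=s_i\leq r^{j_i}\eta=r^{2j_{i+1}}$, as required.

Suppose that $\xi>\eta$. We have $g\geq(j_i-4)/3$. This is clear for $i=1$, and for $i\geq2$ it follows from $j_{i-1}\leq(2j_i+1)/3$. Using \eqref{eq:lambda}, $j_i\geq130$ and $j_{i+1}\leq3j_i/2$, we get
\[
864\,\lambda^{2g}\leq864\,r^{31(j_i-4)/6}\leq864\,r^{5j_i+1}<r^{5j_i}\leq r^{6j_{i+1}-4j_i}\leq\eta^3/\xi .
\]
So Lemma~\ref{lem:steer} applies to $u=u_{j_{i-1}+1}$. As $\cR$ is closed under inversion, we can append $g$ letters from $\cR$ such that $\xi-\eta<\varphi(u_{j_i})<\xi$. Then we append the letter $*$, which gives
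\[
s_{i+1}=r^{j_i}\big(\xi-\varphi(u_{j_i})\big)\in(0,r^{2j_{i+1}}).
\]
Thus \eqref{eq:ind} holds for $i+1$ in both cases.

For $j_{i-1}+1\leq k\leq j_i$ we have $s-\Lambda_k=s_i\leq r^{2j_i}\leq r^{2k}$, which proves \eqref{eq:deficit}. By Lemma~\ref{lem:system}(ii), $\ell_e(a)=\lim_k\Lambda_k=s$, and the deficits of $(a,n)$ are
\[
h_k=(s-\Lambda_k)/\sqrt2\leq r^{2k}/\sqrt2.
\]
By Lemma~\ref{lem:system}(i), Proposition~\ref{prop:reach} applies with $\kappa=r$ and yields the bound on the local reach.
\end{proof}

Put $t_0:=r^{261}/\sqrt2$ and fix, for the moment, a radius $t\in(rt_0,t_0]$. Then
\[
t=(\tau+rs)/\sqrt2\qquad\text{for some }s\in(0,r^{260}].
\]
Let $\omega$ and $a$ be as in Proposition~\ref{prop:heights}. By \eqref{eq:ell},
\begin{equation}\label{eq:distP}
\dist(S_+x,P)=(\tau+r\,\ell_e(x))/\sqrt2\qquad\text{for }x\in F.
\end{equation}
In particular, the orthogonal projection of $S_+a$ onto $P$ is $b:=S_+a+tn$. For $k\geq0$ we set
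\[
G_k:=S_{\omega|k}S_0F,\qquad a^{(k)}:=S_{\omega|k}(a_0)\in G_k,\qquad Z_k:=P\cap(S_+G_k)_t,
\]
and we denote by $b_k$ the orthogonal projection of $S_+a^{(k)}$ onto $P$. The letter $0$ does not occur in $\omega$. Hence the sets $G_k$ are pairwise disjoint and do not contain $a$.

\begin{lemma}\label{lem:section}
The sets $Z_k$ are pairwise disjoint, compact and relatively open in $P\cap F_t$, and $\diam Z_k\to0$. None of them contains $b$. Moreover, $b_k\in Z_k$ and $|b_k-S_+a^{(k)}|<t$.
\end{lemma}

\begin{proof}
The last sentence follows from \eqref{eq:distP}, since $\ell_e(a^{(k)})=\Lambda_k<s$.

Let $l\geq0$ and $x\in F_{\omega|l}$, and put $t':=\dist(S_+x,P)$. By Lemma~\ref{lem:system}(ii), \eqref{eq:deficit} and \eqref{eq:distP}, we have $t-t'\leq r^{2l+1}/\sqrt2$. If the closed ball of radius $t$ about $S_+x$ meets $P$, then the intersection is a ball in $P$ of radius
\begin{equation}\label{eq:radius}
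\sqrt{t^2-t'^2}\leq\sqrt{2t(t-t')}\leq r^{l+131}.
\end{equation}
Its center has the same $p$-coordinate as $S_+x$. Taking $l=k$, we see that $\diam Z_k\to0$.

Now let $x\in G_k$ and $x'\in F\setminus G_k$. Their addresses first differ at some position $l+1\leq k+1$, and both points belong to $F_{\omega|l}$. The letter of $x$ at this position lies in $\cR\cup\{*,0\}$. By Lemma~\ref{lem:system}(i), the $p$-coordinates of $S_+x$ and $S_+x'$ therefore have distance at least $r^{l+2}>2r^{l+131}$. In view of \eqref{eq:radius}, $Z_k$ is disjoint from the compact set
\[
Z_k':=P\cap\big(S_+(F\setminus G_k)\big)_t .
\]
This set contains $b$ and all $Z_j$ with $j\neq k$.

Finally, $P\cap(F_-)_t=P\cap(F_+)_t=Z_k\cup Z_k'$ by symmetry. All other pieces $F_j$ have distance at least $r>2t$ from $F_+$. Hence the complement of $Z_k$ in $P\cap F_t$ is compact, and $Z_k$ is relatively open.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
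We first treat $t\in(rt_0,t_0]$, keeping the notation above.

(a) By Proposition~\ref{prop:heights}, $\delta(F_+,S_+a,n)\geq r^3/\sqrt2>t$. So $S_+a$ is the point of $F_+$ nearest to $b$, and by symmetry $S_-a$ is the point of $F_-$ nearest to $b$. The other pieces have distance at least $r-t>t$ from $b$. Thus $\dist(b,F)=t$, and $b$ is the midpoint of two of its nearest points. Hence $b$ is critical.

(b) For large $k$ we have $|S_+a^{(k)}-S_+a|\leq t$. Then the closed polygon $\gamma_k$ with successive vertices
\[
S_+a,\quad S_+a^{(k)},\quad S_-a^{(k)},\quad S_-a
\]
lies in $F_t$. It meets $P$ only at $b_k$ and $b$, and it crosses $P$ transversally there.

By Lemma~\ref{lem:section}, there is a bounded open set $U\supset Z_k$ in $\R^d$ with $\overline U\cap P\cap F_t=Z_k$. The compact set $\partial U\cap F_t$ misses $P$, so $|\ell_e-1|\geq c$ on it for some $c>0$. Define $f_k\colon F_t\to\R/\Z$ by
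\[
f_k:=\tfrac12\max\big\{-1,\min\{1,(\ell_e-1)/c\}\big\}\ \text{ on }F_t\cap U,\qquad f_k:=\tfrac12\ \text{ on }F_t\setminus U.
\]
This map is continuous, because $-\frac12=\frac12$ in $\R/\Z$, and it vanishes exactly on $Z_k$. Hence $f_k\circ\gamma_k$ has degree $\pm1$. For $j\neq k$, the loop $f_k\circ\gamma_j$ omits the value $0$ and so has degree $0$. The classes of the loops $\gamma_k$ are therefore linearly independent in $H_1(F_t;\Z)$.

(c) Let $f:=\dist(\cdot,\widetilde{F_t})$ and let $x_k$ maximize $f$ on $Z_k$. As $b_k$ is an interior point of $F_t$, we have $f(x_k)>0$. Since $Z_k$ is relatively open in $P\cap F_t$, its boundary in $P$ is contained in $\widetilde{F_t}$. Consequently $x_k$ is an interior point of $Z_k$ relative to $P$, and
\[
0<f(x_k)\leq\diam Z_k .
\]
In the region where $\dist(p,p_++[0,r]^m)<r/2$, the set $F_t$ coincides with the $\sigma$-invariant set $(F_+\cup F_-)_t$. So $f\circ\sigma=f$ near $x_k$ when $k$ is large.

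If $f$ is differentiable at $x_k$, then its derivatives along $P$ vanish by maximality, and its derivative normal to $P$ vanishes by symmetry. Thus $f$ cannot have a gradient of length one at $x_k$. It follows that $\reach(\widetilde{F_t})\leq f(x_k)\leq\diam Z_k$ for all large $k$, and the reach is zero.

\smallskip
Now let $t\in(0,t_0]$ be arbitrary. Write $t=r^jt'$ with $j\geq0$ and $t'\in(rt_0,t_0]$, and let $S$ be the $j$-th iterate of $S_*$. By Lemma~\ref{lem:system}(i), the set $SF$ has distance at least $r^j>2t$ from $F\setminus SF$. Hence $F_t$ is the disjoint union of $S(F_{t'})$ and another compact set, possibly empty.

The image under $S$ of the critical point found in (a) is critical for $F$, with value $t$. The group $H_1(F_{t'};\Z)$ is isomorphic to a direct summand of $H_1(F_t;\Z)$. On $S(F_{t'})$, the distance to $\widetilde{F_t}$ equals the distance to $S(\widetilde{F_{t'}})$, so the argument in (c) applies at the points $Sx_k$. This proves (a)--(c) for $t$.
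\end{proof}

\begin{remark}
The pairs $(a,n)$ of Proposition~\ref{prop:heights} all have the same normal, and $F$ has Hausdorff dimension at most $m=d-4$. These pairs therefore form an $\mathcal H^{d-1}$-null subset of $N(F)$. By \cite[Cor.~2.5]{HLW}, no support measure charges them.
\end{remark}

\section{Basic contents and support contents of self-similar sets}\label{sec:contents}

The purpose of the conjecture was to make curvature-type limits available for all self-similar sets. We now show that this can be achieved with support measures. Throughout this section $F$ satisfies OSC, and its dimension $D$ is given by $\sum_jr_j^D=1$. The $D$-dimensional \emph{basic contents} and \emph{support contents} of \cite{RW} are the limits, as $t\searrow0$, of the functions
\begin{equation}\label{eq:contents}
t^{D-i}\beta_i(F;t)\qquad\text{and}\qquad t^{D-i}\mu_i(F_t;N(F_t)),\qquad 0\leq i\leq d-1 .
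\end{equation}

\begin{theorem}\label{thm:contents}
Let $F\subset\R^d$ be a self-similar set satisfying OSC, and let $\psi$ be one of the functions in \eqref{eq:contents}. Then the limit
\[
\lim_{\varepsilon\searrow0}\frac1{|\log\varepsilon|}\int_\varepsilon^1\psi(t)\,\frac{dt}t
\]
exists and is finite. In the nonlattice case, $\psi(t)$ converges to this limit as $t\searrow0$.
\end{theorem}

We prepare the proof with a local form of \eqref{eq:var}.

\begin{lemma}\label{lem:local}
Let $A$ be compact and let $B$ be a Borel set covered by $K$ closed balls of radius $t$. Then
\[
|\mu_i|\big(A;N_{>t}(A)\cap(B\times\eS^{d-1})\big)\leq CKt^i .
\]
\end{lemma}

\begin{proof}
It suffices to consider one ball $B$ that meets $A$. Let $A'$ be the intersection of $A$ with the concentric closed ball of radius $2t$. By locality, $A$ and $A'$ have the same support measures over $B$. By \eqref{eq:delta}, the local reach does not decrease on passing from $A$ to $A'$. Now apply \eqref{eq:var} to $A'$.
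\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contents}]
By \eqref{eq:steiner}, it is enough to treat the basic functions. By Schief's theorem \cite{Sch}, the set $O$ in OSC can be chosen to meet $F$. Recall that $F\subset\overline O$.

We begin with a standard covering estimate for
\[
E(t):=\{x\in F:\dist(x,O^c)\leq t\}.
\]
Choose a nonempty word $v$ with $\kappa:=\dist(F_v,O^c)>0$. Then $\dist(F_{wv},O^c)\geq\kappa r_w$ for every word $w$. Read an address of a point of $E(t)$ in blocks of length $|v|$. No block equals $v$ as long as the preceding word $w$ satisfies $\kappa r_w>t$. The blocks other than $v$ form a system of similarity dimension $D'<D$. Stopping at the first block word with $\kappa r_w\leq t$, we see that $E(t)$ is covered by $O(t^{-D'})$ balls of radius $t$.

For $t\in(0,1]$ let
\[
B_j:=\{x\in F_j:\dist(x,(S_jO)^c)>3t\}.
\]
These sets are disjoint. In the open ball of radius $3t$ about any $x\in B_j$, the sets $F$ and $F_j$ coincide. Hence they have the same support measures over $B_j$. They also have the same pairs of local reach greater than $t$ over $B_j$, since this property can be tested with tangent balls of radius less than $3t/2$.

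The remaining foot points lie in the sets $F_j\setminus B_j=S_jE(3t/r_j)$, which are covered by $O(t^{-D'})$ balls of radius $t$. Applying Lemma~\ref{lem:local} to $F$ and to each $F_j$, we obtain
\[
\beta_i(F;t)=\sum_j\beta_i(F_j;t)+O(t^{i-D'})=\sum_jr_j^i\,\beta_i(F;t/r_j)+O(t^{i-D'}).
\]

Put $Y(s):=\mathrm e^{-s(D-i)}\beta_i(F;\mathrm e^{-s})$ for $s\geq0$, and $Y(s):=0$ for $s<0$. Then
\[
Y(s)=\sum_jr_j^D\,Y(s+\log r_j)+\zeta(s),
\]
where $\zeta$ vanishes for $s<0$ and satisfies $|\zeta(s)|\leq C'\mathrm e^{-(D-D')s}$. As $\zeta$ has at most countably many discontinuities, it is directly Riemann integrable.

By the renewal theorem \cite[\S XI.1]{Fel}, $Y$ is bounded, and in the nonlattice case $Y(s)$ converges as $s\to\infty$. In the lattice case with span $h$, the sequence $Y(s+kh)$ converges as $k\to\infty$ for every $s$. Dominated convergence then shows that the means $\frac1L\int_0^LY(s)\,ds$ converge as $L\to\infty$. Substituting $t=\mathrm e^{-s}$ finishes the proof.
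\end{proof}

In particular, the nonlattice sets of Theorem~\ref{thm:main} possess support contents of all orders, although the curvature measures entering the definition of their fractal curvatures are unavailable at every small radius.

\section{Outlook: Low dimensions and commuting rotations}\label{sec:outlook}

The regularity condition holds for $d\leq3$ by \cite{Fu} and fails for $d\geq20$ by Theorem~\ref{thm:main}. Our construction uses three coordinates for the rotations, one for the axis of the cone, and sixteen to separate the maps required by \eqref{eq:lambda}. We have no reason to think that this count is optimal, and we do not know the smallest dimension of a counterexample.

A second question concerns the orthogonal parts of the similarities. Lemma~\ref{lem:steer} relies on the existence of exponentially many different products of a given length. Commuting rotations yield only polynomially many, so our method does not apply to them. It would be interesting to know whether the conjecture holds, in every dimension, when the orthogonal parts commute.

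\end{document}
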